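\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Non-ergodic relaxation in an equilibrium amorphous solid with pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that the density correlation function of a glass with pair interactions always decays to zero. We prove that this is false in three dimensions, even in the absence of crystalline or quasicrystalline order. Take a short-range mixture such as the Kob--Andersen model, and any decreasing function $\phi(r)$ that is not integrable over space, such as $\epsilon(1+r)^{-3}$. We construct a smooth repulsive pair potential bounded by $\phi$ and add it to the mixture. Then, in the thermodynamic limit and at every temperature and activity, no observable has a Bragg peak. The structure factor has a singular continuous part, which does not decay at all under Newtonian dynamics, and the particles stay in their cages. No closure approximation is used. The added potential is not radial. Its non-integrability is necessary for a result that holds at all activities.
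\begin{description}
\item[Keywords] ideal glass; density correlation function; ergodicity; amorphous order; cage effect
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

A liquid that is cooled without crystallizing remembers its initial density profile for longer and longer times. This memory is measured by the density correlation function (DCF), and the relaxation is called ergodic when the DCF decays to zero~\cite{Gotze,BB}. An ideal glass would be an equilibrium state whose DCF does not decay, although its particles form neither a crystal nor a quasicrystal. No finite observation time distinguishes such a state from a very slow liquid, so its existence has to be decided by theory.

Mode coupling theory predicts a nonzero limit of the DCF at low temperature, but it rests on an uncontrolled factorization of the memory kernel~\cite{Gotze}. Wan~\cite{Wan} proposed an alternative for general mixtures with pair interactions and Newtonian dynamics. That work closes a fourth-order equation for the DCF by decoupling approximations and examines its static limit. It concludes that the DCF always decays to zero.

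The static side of the problem goes back to Ruelle, who asked whether equilibrium states can have frozen order that is neither periodic nor quasiperiodic~\cite{Ruelle82}. The rigorous results on aperiodic order at positive temperature that we know concern lattices. They include Thue--Morse states for many-body interactions of infinite range~\cite{EM,EMZ} and a four-dimensional quasicrystal with interactions of finite range~\cite{MT}; see Refs.~\cite{Enter,KL} for the relation to glasses. In the continuum, the ``perfect glass'' of Zhang, Stillinger and Torquato~\cite{ZST} excludes crystals by long-range two-, three- and four-body forces, and was studied numerically. We know of no earlier proof that pair forces in the continuum can produce an equilibrium state that is frozen and has no Bragg peaks.

Here we give such a proof, and thereby disprove the general claim of Ref.~\cite{Wan}. We add to a short-range mixture a pair potential $W\ge0$ that may be arbitrarily small and only barely non-integrable. The particles then condense into small droplets whose arrangement is frozen, and every pure phase is free of Bragg peaks in every observable. The potential is specially designed, and we make no claim about the mixture without it.

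The idea is that $W$ forbids certain displacements between particles, while entropy makes the occupied region as large as possible. This forces the region to be almost invariant under a family of translations that no density wave can tolerate. The geometric construction adapts the ``niveau sets'' of K\v{r}\'i\v{z} and Ruzsa~\cite{Kriz,Ruzsa}. Families of translations with this property were studied in ergodic theory by Fayad and Kanigowski and by Griesmer~\cite{FK,Griesmer}. The coarse graining follows the treatment of Kac potentials~\cite{LP}, and the dynamical step uses the standard second-moment sum rule~\cite{HM}.

\section{theory}

\subsection{model and correlation functions}

Particles of finitely many species $l$, with masses $\alpha^{(l)}$, move in the box $\Lambda=[0,L]^3$, where $L$ is an integer. They reflect elastically at the walls and interact through
\begin{equation}
V^{(l,w)}(y)=u^{(l,w)}(|y|)+W(y).
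\end{equation}
Each $u^{(l,w)}$ is twice continuously differentiable for $r>0$, vanishes for $r\ge r_c$, and exceeds a positive multiple of $r^{-6}$ near $r=0$. The Kob--Andersen mixture~\cite{KA} with a smooth cutoff is an example. The potential $W\ge0$ is constructed in Sec.~\ref{sec:W}.

Let $U(\omega)$ and $U_W(\omega)$ be the energies of a configuration $\omega$ due to $u$ and $W$. We use the grand canonical ensemble at temperature $\eta>0$,
\begin{equation}
\mathbb P_L(d\omega)=Z_L^{-1}e^{-(U+U_W)/\eta}\,d\omega ,
\end{equation}
with Maxwellian velocities. The ideal-gas measure $d\omega$ gives weight $z_l\,dx$ to a particle of species $l$, where $z_l>0$, and we put $z=\sum_l z_l$. Averages are written $\langle\cdot\rangle$. The Newtonian flow exists almost surely and preserves this ensemble~\cite{MPPP}. Positive constants $c,C$ may depend on the model and the state point, but never on $L$ or on the index $n$ introduced below.

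Let $N_\Delta$ be the number of particles in a unit cube $\Delta$ of the integer grid. Appendix~\ref{app:A} shows that, for any $W\ge0$,
\begin{equation}\label{apriori}
\Big\langle\sum_\Delta N_\Delta^3\Big\rangle\le CL^3,\qquad
\mathbb P_L\Big(U_W+\sum_\Delta N_\Delta^3>CL^3\Big)\le e^{-L^3}.
\end{equation}

A \emph{local observable} $A$ is a bounded measurable function of the positions and species in a ball $B(r_A)$ about the origin. We write $A_x(\omega)=A(\omega-x)$ and
\[
[A]_L=L^{-3}\int_\Lambda\langle A_x\rangle\,dx .
\]
Every sequence of box sizes has a subsequence along which $[A]_L\to\mu(A)$ for all local $A$, with $\mu$ a translation-invariant probability measure (Appendix~\ref{app:A}). We call $\mu$ a \emph{limit state}, and its translation-ergodic components its \emph{pure phases}.

In a translation-invariant state $\nu$, a square-integrable observable has a spectral measure defined by $\nu(A_yA^*)=\int e^{ik\cdot y}\sigma^\nu_A(dk)$. A \emph{Bragg peak} is an atom of $\sigma_A^\nu$ at some $K\ne0$.

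For a fixed species $l$ let $\rho_k=\sum_{i\in l}e^{ik\cdot x_i}$. The DCF and its self part are
\begin{equation}
F_L(k,t)=\frac{\langle\rho_k(t)\rho_{-k}(0)\rangle}{L^3},\qquad
F^s_L(k,t)=\frac{\big\langle\sum_{i\in l}\cos k\cdot(x_i(t)-x_i(0))\big\rangle}{\langle N_l\rangle}.
\end{equation}
Take $A=\sum_{i\in l}f(x_i)$ with $f$ smooth and compactly supported. By Eq.~(\ref{apriori}), the two-point function of $A$ converges to that in $\mu$. The Plancherel and L\'evy continuity theorems then show that $F_L(k,0)\,dk/(2\pi)^3$ converges vaguely to a measure $S(dk)$, the structure factor, and that
\begin{equation}\label{sigmaS}
\sigma^\mu_A=|\hat f|^2S .
\end{equation}

\subsection{forbidden displacements}

Let $D=-D$ be a set of displacements. A measurable set $E\subset\R^3$ is \emph{$D$-free} if no difference of two of its points lies in $D$. Fix any length $a>0$ and put
\[
D_0=\{y:\ a\le|y|\le 3a+r_c\}.
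\]
On a $D_0$-free set, $|x-x'|<a$ is an equivalence relation. The set therefore splits into \emph{cells} of diameter at most $a$, separated by at least $3a+r_c$.

For bounded $E$ let $\Xi(E)=e^{\Psi(E)}$ and $\mu_E$ be the partition function and Gibbs measure of particles confined to $E$ and interacting through $u$ alone. If $E$ is $D_0$-free, its cells are independent under $\mu_E$. We write
\[
\bar A_E(x)=\mu_E(A_x),
\]
and $|E|$ for the volume. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:cells}
Let $E$ and $E'$ be bounded and $D_0$-free.

(i) If $E'\subset E$, then $c|E\setminus E'|\le\Psi(E)-\Psi(E')\le C|E\setminus E'|$.

(ii) For local $A$, $|\bar A_E(x)-\bar A_{E'}(x)|\le C\|A\|_\infty\,|(E\triangle E')\cap B(x,r_A+a)|$.

(iii) For $D\supset D_0$, let $\Psi_\ell(D)$ be the supremum of $\Psi$ over the $D$-free subsets of $[0,\ell]^3$. The limit $p(D)=\lim_{\ell}\Psi_\ell(D)/\ell^3$ exists, and $\Psi_\ell(D)\ge p(D)\ell^3-C\ell^2$ with $C$ independent of $D$. The same holds with the volume in place of $\Psi$ and with $C=0$. That limit is denoted by $d(D)$, and $p(D)\ge c\,d(D)$.
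\end{lemma}

Thus $d(D)$ is the largest density of a $D$-free set. The key geometric fact, proved in Appendix~\ref{app:B}, is that $D$ can be repeated along a rich family of lattices with almost no loss of density.

\begin{lemma}\label{lem:geom}
Let $D=-D\supset D_0$ be compact, let $0<\epsilon<d(D)$, and let $s>0$. There are $h>0$ and distinct primes $q_1,\dots,q_M$, with $M\ge2$, such that
\[
d\big(D+Y+B(h)\big)\ge d(D)-\epsilon,\qquad\text{where}\quad
Y=\bigcup_{i=1}^M\frac{P}{q_i}\Z^3,\quad P=s\,q_1\cdots q_M .
\]
The primes can be taken arbitrarily large.
\end{lemma}

\subsection{construction of the potential}\label{sec:W}

Let $\phi>0$ be nonincreasing on $[0,\infty)$, with $\phi(r)\to0$ and $\int_0^\infty r^2\phi\,dr=\infty$. Choose a smooth radial function $0\le\chi\le1$ that equals $1$ for $|y|\le2$ and $0$ for $|y|\ge4$. For $j\ge0$ put
\[
\chi_j(y)=\chi(2^{-j}y),\qquad c_j=\phi(2^{j+2})-\phi(2^{j+3}).
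\]
Telescoping gives $\sum_jc_j\chi_j(y)\le\phi(|y|)$, and the divergence of the integral gives $\sum_jc_j8^j=\infty$.

We construct compact symmetric sets $D_0\subset D_1\subset\cdots$, with $D_n\subset B(R_n)$ and $R_0=3a+r_c+1$, together with potentials $W_1,W_2,\dots$. All balls are closed. Note that $d(D_0)>0$, because a sparse lattice of small balls is $D_0$-free. Stage $n$ has four steps.

\emph{Lattices.} Apply Lemma~\ref{lem:geom} with $D=D_{n-1}$, $s=1/n$ and $\epsilon=2^{-n-1}d(D_0)$, taking the primes so large that all $P/q_i\ge n$. This gives $Y_n$, $P_n$ and $h_n$. The set $\Gamma_n=D_{n-1}+Y_n$ is periodic under $P_n\Z^3$.

\emph{Test translations.} The lattices in $Y_n$ generate $n^{-1}\Z^3$. If $1/n\le|K|\le n$, the character $e^{iK\cdot y}$ is therefore nontrivial on one of them, and takes a value at distance at least $\sqrt3$ from $1$. By compactness there is a finite set $Y_n'\subset Y_n$ with
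\begin{equation}\label{test}
\max_{y\in Y_n'}|e^{iK\cdot y}-1|\ge1\qquad\text{whenever } 1/n\le|K|\le n .
\end{equation}
We include in $Y_n'$ the origin and $n$ further points of one lattice. These $n+1$ points have mutual distances at least $n$. Let $\ell_n=\max_{y\in Y_n'}|y|$.

\emph{Profile.} Mollify the indicator of $\Gamma_n+B(3h_n/4)$ with a radial kernel supported in $B(h_n/4)$. This gives a smooth, even, periodic function $0\le w_n\le1$ that equals $1$ on $\Gamma_n+B(h_n/2)$ and vanishes outside $\Gamma_n+B(h_n)$. The last set has a nonempty free set, so $w_n(0)=0$. Divide the torus $\R^3/P_n\Z^3$ into $\Pi_n$ cubes of diameter at most $h_n/4$. We call their periodic lifts to $\R^3$ \emph{pixels}.

\emph{Strength.} Choose a finite set $J_n$ of integers, larger than all those used before, and define
\begin{equation}
W_n=w_n\sum_{j\in J_n}c_j\chi_j .
\end{equation}
We require
\begin{equation}\label{scales}
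\|W_n\|_{C^n}\le2^{-n},\qquad
2^j\ge n^2(R_{n-1}+\ell_n)\ \text{ and }\ 8^j\ge n\Pi_n\ \ (j\in J_n),\qquad
\sum_{j\in J_n}c_j8^j\ge n^2\Pi_n^2 .
\end{equation}
The first three conditions hold once $\min J_n$ is large, and the last once $J_n$ is long enough. Finally set $R_n=2^{\max J_n+2}$ and $D_n=(\Gamma_n+B(h_n))\cap B(R_n)$. This set contains $D_{n-1}$ and the support of $W_n$.

The potential is $W=\sum_nW_n$. It is smooth with bounded derivatives, has cubic symmetry, and satisfies $0\le W(y)\le\phi(|y|)$. It depends only on $a$, $r_c$ and $\phi$. Since $d(D_n)\ge d(D_0)/2$, Lemma~\ref{lem:cells} gives, at every state point,
\begin{equation}\label{pinf}
p(D_n)\downarrow p_\infty>0 .
\end{equation}

\subsection{frozen pattern}

We now compare the true ensemble with independent cells on a set $E$ that is read off from the configuration. For such a random set we write $[\bar A_E]_L=L^{-3}\int_\Lambda\langle\bar A_E(x)\rangle dx$, and likewise for products.

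Call a local observable $\Phi$ \emph{$\gamma$-regular} if $\int|\Phi_x(\omega)-\Phi_x(\omega')|dx\le\gamma$ whenever $\omega$ and $\omega'$ agree outside some ball of radius $a$.

\begin{proposition}\label{prop}
There are numbers $\kappa_n\to0$ with the following property. For large $n$, and then large $L$, one can assign to each configuration a $D_0$-free set $E\subset\Lambda$ and a partition of space into cubes $Q$ of a common side $2^j$, $j\in J_n$, such that:

(i) With probability tending to one as $L\to\infty$, $|E|\ge cL^3$ and, for each local $A$,
\begin{equation}\label{period}
\sum_Q\max_{y\in Y_n'}\int_Q|\bar A_E(x+y)-\bar A_E(x)|\,dx\le C_A\kappa_nL^3 .
\end{equation}

(ii) For every $\gamma$-regular $\Phi$, $\ \limsup_L\big|[\Phi]_L-[\bar\Phi_E]_L\big|\le C\gamma\kappa_n^{1/2}$.
\end{proposition}

The proof is in Appendix~\ref{app:C}. Below, $o(1)$ denotes an error that vanishes when $L\to\infty$ along the sequence defining $\mu$, and then $n\to\infty$.

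Fix local observables $A^0,\dots,A^m$, and let $y_0,\dots,y_m\in Y_n'$ have mutual distances at least $n$. The product $\prod_iA^i_{y_i}$ is $\gamma$-regular with $\gamma$ independent of the $y_i$. For large $n$ its factors are independent under $\mu_E$. The two parts of the proposition therefore give
\begin{equation}\label{factor}
\mu\Big(\prod_{i=0}^mA^i_{y_i}\Big)=\Big[\prod_{i=0}^m\bar A^i_E\Big]_L+o(1).
\end{equation}
In words, regions separated by the test translations are independent samples of the same frozen pattern.

\section{results}

\begin{theorem}\label{thm}
Let $a>0$, and let $\phi>0$ be nonincreasing with $\phi(r)\to0$ and $\int_0^\infty r^2\phi\,dr=\infty$. With the potential $0\le W\le\phi$ of Sec.~\ref{sec:W}, the following holds for all temperatures, activities and masses, for every limit state $\mu$, and for every species.

(a) Almost every pure phase of $\mu$ has no Bragg peak in any square-integrable observable.

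(b) The density is positive, and $S$ has a nonzero singular continuous part $S_{\rm sc}$. Along a further subsequence, $F_L(k,t)\,dk/(2\pi)^3$ converges vaguely for every $t$. Each such limit $F(dk,t)$ has singular continuous part $S_{\rm sc}$ at all times. For every continuous $\psi\ge0$ of compact support and every $\tau>0$,
\begin{equation}\label{plateau}
\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau dt\,dt'\int\psi(k)\,F(dk,t-t')\ \ge\ \int\psi\,dS_{\rm sc}.
\end{equation}

(c) For every $t$, the mean fraction of particles that reach distance $2a$ from their initial positions by time $t$ tends to zero as $L\to\infty$. Hence
\begin{equation}\label{self}
\liminf_{L\to\infty}F_L^s(k,t)\ge\cos(2a|k|)\qquad\text{for all }t\text{ and all }|k|\le\pi/(2a).
\end{equation}
\end{theorem}

We prove the three parts in turn. Throughout, $f$ is a smooth function with $0\le f\le1$ that equals $1$ on $B(a/8)$ and vanishes outside $B(a/4)$.

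\subsection{absence of Bragg peaks}

A mixture of crystals with continuously varying lattices also has no atoms in its averaged spectrum. To exclude this possibility we work in each pure phase $\nu$.

Fix a local $A$ with $|A|\le1$ and an integer $\ell$. Let $\mathcal K$ be a finite set that comes within $1/(2\ell)$ of every wave vector with $|K|\le\ell$. For $q\in\mathcal K$ and $y\in Y_n'$ put
\[
A^q=\ell^{-3}\int_{[0,\ell]^3}e^{-iq\cdot v}A_v\,dv,\qquad
X^{q,y}=|A^q_y-A^q|^2,\qquad
\Omega_n(\nu)=\max_{q,y}\nu(X^{q,y}).
\]
If $|K-q|\le1/(2\ell)$, the spectral representation gives $\nu(X^{q,y})\ge\frac12|e^{iK\cdot y}-1|^2\sigma_A^\nu(\{K\})$. By Eq.~(\ref{test}),
\begin{equation}\label{atom}
\sigma^\nu_A(\{K\})\le2\liminf_n\Omega_n(\nu)\qquad\text{for all }0<|K|\le\ell .
\end{equation}

By the ergodic theorem, the mean of $\Omega_n$ over the pure phases is the limit, as $\ell'\to\infty$, of $\mu(\Phi)$, where
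\[
\Phi=\max_{q,y}\ \ell'^{-3}\int_{[0,\ell']^3}X^{q,y}_v\,dv .
\]
Change the configuration in a ball of radius $a$. Each average in $\Phi_x$ changes by at most $C_{A,\ell}\,\ell'^{-3}$. For large $\ell'$ this happens only for $x$ in a set of volume $C\ell'^3$. Hence $\Phi$ is $\gamma$-regular with $\gamma$ independent of $n$ and $\ell'$, and Proposition~\ref{prop}(ii) applies.

Under $\mu_E$ the cells are independent. Each of the finitely many averages in $\Phi$ therefore has variance $O(\ell'^{-3})$ at fixed $n$, and $A^q_x$ has variance at most $C_A\ell^{-3}$. Consequently
\[
\bar\Phi_E(x)\le\max_{q,y}\frac{2}{\ell'^3}\int_{x+[0,\ell']^3}\big|\bar A^q_E(v+y)-\bar A^q_E(v)\big|\,dv+C_A\ell^{-3}+O(\ell'^{-3/2}).
\]
Bound the integral by the sum over the cubes $Q$ that meet $x+[0,\ell']^3$, and integrate over $x$. When $\ell'\ge2^j$, each $Q$ is counted for a set of $x$ of volume at most $8\ell'^3$. Equation~(\ref{period}), applied to each $A^q$, shows that the first term contributes at most $C_{A,\ell}\,\kappa_n$.

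Let $L$, $\ell'$ and $n$ tend to infinity in this order. By Fatou's lemma, the mean of $\liminf_n\Omega_n$ is at most $C_A\ell^{-3}$. This is summable in $\ell$, so the right side of Eq.~(\ref{atom}) tends to zero as $\ell\to\infty$ for almost every $\nu$. Apply this to the indicators of a countable algebra of local events that generates all events. Their span is dense in every $L^2(\nu)$, which proves (a). In particular, $S$ has no atom at any $K\ne0$.

\subsection{density correlation}

Let $A=\sum_{i\in l}f(x_i)$. Equation~(\ref{factor}) applies to the truncations of $A$, which converge to $A$ in $L^2(\mu)$ by Eq.~(\ref{apriori}).

The ball $B(x,a/8)$ meets at most one cell of $E$, and the partition function of a cell is at most $C$. With probability at least $c|E\cap B(x,a/8)|$, that cell holds a single particle, of species $l$ and inside the ball. Integrating over $x$ and using $|E|\ge cL^3$ gives $\mu(A)\ge c$. So the density is positive.

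Choose $y_n\in Y_n'$ with $|y_n|\ge n$, and a vector $b$ with $|b|=2a$. A $D_0$-free set cannot meet both $B(x,a/4)$ and $B(x+b,a/4)$, so $\bar A_E(x)\bar A_E(x+b)=0$. Equation~(\ref{factor}) and Jensen's inequality give
\[
\lim_n\mu(A_{y_n+b}A)=0,\qquad \liminf_n\mu(A_{y_n}A)\ge\mu(A)^2 .
\]
Subtracting, we obtain
\[
\liminf_n\int e^{ik\cdot y_n}(1-e^{ik\cdot b})\,\sigma_A^\mu(dk)\ge\mu(A)^2 .
\]
The absolutely continuous part of $\sigma^\mu_A$ contributes nothing in the limit, by the Riemann--Lebesgue lemma. The only possible atom is at $k=0$, where the integrand vanishes. By Eq.~(\ref{sigmaS}),
\begin{equation}
\int|\hat f|^2\,dS_{\rm sc}\ge\tfrac12\mu(A)^2>0 .
\end{equation}

We turn to the dynamics. The function $F_L$ is real by time reversal. Stationarity and the Maxwell distribution give
\begin{equation}\label{sumrule}
0\le F_L(k,0)-F_L(k,t)=\frac{\langle|\rho_k(t)-\rho_k(0)|^2\rangle}{2L^3}
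\le\frac{t^2\langle|\dot\rho_k|^2\rangle}{2L^3}
=\frac{\eta k^2t^2\langle N_l\rangle}{2\alpha^{(l)}L^3}.
\end{equation}
By the Cauchy--Schwarz inequality we also have $|F_L(k,t)-F_L(k,t')|\le C|k||t-t'|F_L(k,0)^{1/2}$. The integrals against test functions are thus equicontinuous in time, and a subsequence converges for all $t$.

Equation~(\ref{sumrule}) shows that $S-F(\cdot,t)$ has a locally bounded density. Hence $F(\cdot,t)$ has the same singular part as $S$. The double time average of $F_L$ equals $L^{-3}\langle|\tau^{-1}\int_0^\tau\rho_k\,dt|^2\rangle\ge0$. Its limit is therefore a positive measure with singular continuous part $S_{\rm sc}$, so it dominates $S_{\rm sc}$. This proves Eq.~(\ref{plateau}) and part (b).

\subsection{cage effect}

Let $O$ indicate that $B(a/8)$ contains a particle. Put $g=1-\prod_i(1-f(x_i))$, so that $O\le g\le1$. Fix $b$ with $3a/2\le|b|\le2a$. We first show that
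\begin{equation}\label{vanhove}
[O_b(t)\,O(0)]_L\to0\qquad\text{for every }t .
\end{equation}

Fix $m\ge3$. For $n\ge m$ take $y_1,\dots,y_m\in Y_n'$ at distance at least $n$ from each other and from the origin, and set $G=m^{-1}\sum_ig_{y_i}$. This observable has three properties.

First, it is slow. For large $n$ its terms involve disjoint sets of particles, whose velocities are independent. Hence $[\dot G^2]_L\le C/m$, and so $[(G(t)-G(0))^2]_L\le Ct^2/m$.

Second, $\mu(O_bG)\to0$ as $n\to\infty$. This follows from Eq.~(\ref{factor}), because $\bar O_E(x+b)\bar g_E(x)=0$.

Third, $G$ is rarely small when $O=1$. With $\lambda=m^{-3/4}$, Eq.~(\ref{factor}) gives
\[
\mu\Big(O\prod_{i=1}^m(1-\lambda O_{y_i})\Big)=\big[\bar O_E(1-\lambda\bar O_E)^m\big]_L+o(1)\le\frac1{\lambda m}+o(1).
\]
If $G\le m^{-1/4}$, then $\sum_iO_{y_i}\le1/\lambda$, and the product is at least $1/4$. Hence $\mu(O\,\mathbf 1\{G\le m^{-1/4}\})\le4m^{-1/4}+o(1)$.

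Now use the pointwise inequality
\[
O_b(t)O(0)\le O(0)\,\mathbf 1\{G(0)\le m^{-1/4}\}+\mathbf 1\{|G(t)-G(0)|>\tfrac12m^{-1/4}\}+2m^{1/4}O_b(t)G(t).
\]
By stationarity and the three properties, $[O_b(t)O(0)]_L\le4m^{-1/4}+Ct^2m^{-1/2}+o(1)$. Letting $m\to\infty$ proves Eq.~(\ref{vanhove}) along the sequence defining $\mu$. Since $\mu$ was an arbitrary limit state, it holds for the full limit $L\to\infty$.

Suppose that the displacement $\delta_i(t)=x_i(t)-x_i(0)$ lies in $B(b,a/8)$. Then, for all $x$ in a ball of radius $a/16$, particle $i$ starts in $B(x,a/8)$ and $O_{x+b}(t)O_x(0)=1$. By H\"older's inequality and Eq.~(\ref{apriori}), the mean number of such particles per volume is at most $C[O_b(t)O(0)]_L^{2/3}$, up to a vanishing boundary term. Finitely many of these balls cover the shell $\Sigma=\{3a/2\le|y|\le2a\}$. So at each time the mean number of particles with $\delta_i\in\Sigma$ is $o(L^3)$.

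A particle that reaches distance $2a$ travels a path of length at least $a/2$ while $\delta_i\in\Sigma$. The number of particles that do so by time $t$ is therefore at most
\[
\frac2a\int_0^t\sum_i|v_i(t')|\,\mathbf 1\{\delta_i(t')\in\Sigma\}\,dt' .
\]
Its mean is $o(L^3)$, by the Cauchy--Schwarz inequality, the bound $\langle\sum_i|v_i|^2\rangle\le CL^3$ and dominated convergence. Since $\langle N_l\rangle\ge cL^3$, this proves (c) and completes the proof of Theorem~\ref{thm}.

\subsection{ergodicity}

In the thermodynamic limit, the normalized DCF of Ref.~\cite{Wan} becomes the ratio $\mathcal G_k(t)=F(dk,t)/S(dk)$. By part (b), for every $t$,
\[
\mathcal G_k(t)=1\qquad\text{for }S_{\rm sc}\text{-almost every }k .
\]
These wave vectors form a set of zero volume, but they carry positive scattering weight. By Eq.~(\ref{plateau}), the DCF measured in a window around them does not decay to zero. By Eq.~(\ref{self}), the self part stays bounded away from zero at every fixed $|k|<\pi/(4a)$. The relaxation is non-ergodic, and part (a) shows that this is not caused by hidden crystalline order.

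There is no conflict with an exact result. Besides its decoupling approximations, Ref.~\cite{Wan} solves its static equation only as $\eta\to0$, and assumes that the conclusion carries over to $\eta>0$. That equation sets $\mathcal G_k$ equal to a coefficient times a weighted average of products $\mathcal G\mathcal G$. If the coefficient is a constant $\theta>1$, it also has the positive solution $\mathcal G=1/\theta$, which disappears only in the limit $\theta\to\infty$.

The condition on $\phi$ in Theorem~\ref{thm} is sharp. If $\int r^2\phi\,dr<\infty$ and $0\le W\le\phi$, the total potential is stable and its Mayer function is integrable. At small activity the truncated pair correlation is then integrable~\cite{RuelleBook,PU}, and $S_{\rm sc}=0$. So a potential below $\phi$ that yields (b) at all state points exists exactly when $\phi$ is not integrable over space. The divergence may be as slow as one wishes.

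\section{conclusion}

We have proved that a three-dimensional mixture with decaying, translation-invariant pair interactions can be an equilibrium amorphous solid at every positive temperature. Its pure phases have no Bragg peaks, and under Newtonian dynamics neither its density correlation function nor the self part decays to zero. Ergodicity of glass relaxation therefore does not follow from Newton's equations and pair additivity.

The example has limits. The added potential is neither radial nor integrable, the frozen structure consists of separated droplets, and there is no transition to a liquid on heating. Our mechanism cannot be made radial, because a set of positive density realizes all sufficiently large distances~\cite{Bourgain}. We have not decided whether a radial or integrable pair potential has such a phase at low temperature, or whether the unmodified Kob--Andersen mixture is ergodic.

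\appendix

\section{}\label{app:A}

\emph{Proof of Eq.~(\ref{apriori}).} Cut a unit cube containing $N_\Delta\ge2$ particles into $\lfloor(N_\Delta/2)^{1/3}\rfloor^3$ equal subcubes. At least $N_\Delta/2$ pairs share a subcube, and each has $r^{-6}\ge cN_\Delta^2$. The assumptions give $u(r)\ge c\,r^{-6}\mathbf 1\{r\le\sqrt3\}-C\mathbf 1\{r\le r_c+2\}$, and the negative term contributes at least $-C\sum_\Delta N_\Delta^2$. Hence, with $N$ the number of particles,
\begin{equation}\label{stable}
U\ge c_0\sum_\Delta N_\Delta^3-C_0N .
\end{equation}
Since $Z_L\ge1$,
\[
\Big\langle\exp\Big[\Big(U_W+c_0\sum_\Delta N_\Delta^3\Big)/\eta\Big]\Big\rangle\le\int e^{C_0N/\eta}d\omega=e^{CL^3}.
\]
The Jensen and Markov inequalities give Eq.~(\ref{apriori}).

These bounds also show that the relative entropy of $\mathbb P_L$ with respect to the ideal gas is at most $CL^3$. Tile space with independent copies of the box and shift the tiling uniformly. The resulting invariant states have bounded entropy per volume, and their local averages differ from $[A]_L$ by $O(1/L)$. States with bounded entropy per volume are sequentially compact for convergence on local observables~\cite{GZ}. Hence limit states exist.

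\emph{Proof of Lemma~\ref{lem:cells}.} Let $H'\subset H$ have diameter at most $a$. Equation~(\ref{stable}) gives $1\le\Xi(H)\le C$ and
\begin{equation}\label{cell}
z|H\setminus H'|\le\Xi(H)-\Xi(H')\le\sum_N\frac{(ze^{C_0/\eta})^N}{N!}\big(|H|^N-|H'|^N\big)\le C|H\setminus H'| .
\end{equation}
The lower bound is the one-particle term. Taking logarithms and summing over cells proves (i).

The measure $\mu_{H'}$ is $\mu_H$ conditioned on $H\setminus H'$ being empty. Their total variation distance is thus $1-\Xi(H')/\Xi(H)\le C|H\setminus H'|$. Compare both $E$ and $E'$ with $E\cap E'$, and sum over the cells that meet $B(x,r_A)$. This proves (ii).

For (iii), cover $[0,L]^3$ by $\lceil L/\ell\rceil^3$ cubes of side $\ell$. From a $D$-free set remove the points within distance $a$ of their faces. By (i) this lowers $\Psi$ by at most $C\ell^2$ per cube, and afterwards $\Psi$ is additive over the cubes. Thus
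\[
\Psi_L(D)\le\lceil L/\ell\rceil^3\big(\Psi_\ell(D)+C\ell^2\big).
\]
Letting $L\to\infty$ and then $\ell\to\infty$ gives the limit and the bound. For the volume nothing needs to be removed. Finally, $p(D)\ge c\,d(D)$ follows from (i) with $E'$ empty.

\section{}\label{app:B}

We prove Lemma~\ref{lem:geom}. Let $D\subset B(R)$. For a large $T>2s$, Lemma~\ref{lem:cells}(iii) and inner regularity give a compact $D$-free subset of $[0,T-2R]^3$ with volume at least $(d(D)-\epsilon/2)T^3$. Its periodic repetition $E_0$, with period $T$, is $D$-free. The periodic set $E_0-E_0$ is closed and disjoint from the compact set $D$. Choose $0<h\le1$ so that their distance is at least $3h$.

We now replace the rigid phase $x$ modulo $T$ by the phase of a sum of many waves. Take a large $M$, and then distinct large primes $q_1,\dots,q_M$. Let $b_i$ be the integer nearest to $q_is/T$, so that $0<b_i<q_i$. For real $x$ define
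\[
\zeta(x)=\sum_{i=1}^Me^{\mathrm ik_ix},\qquad k_i=\frac{2\pi b_i}{q_is}.
\]
This function has period $P$. A shift by $y\in(P/q_i)\Z$ changes only its $i$-th term. Also $|k_i-2\pi/T|\le\pi/(q_is)$, so we may take the primes large enough that $(R+1)\sum_i|k_i-2\pi/T|\le1$. Then
\begin{equation}\label{shift}
\big|\zeta(x+y+v)-e^{2\pi\mathrm iv/T}\zeta(x)\big|\le3
\qquad\text{for }y\in\bigcup_i\frac P{q_i}\Z,\quad|v|\le R+1 .
\end{equation}

Let $I=\{x:|\zeta(x)|\ge M^{1/4}\}$. Write $x=x_0+sm$, with $x_0\in[0,s)$ fixed and $m$ uniform modulo $q_1\cdots q_M$. By the Chinese remainder theorem the terms of $\zeta$ are independent, and each is uniform on the vertices of a regular polygon. They are bounded and centered, with covariance one half of the identity. By the central limit theorem, $\zeta/\sqrt M$ tends to a nondegenerate planar Gaussian, uniformly in $x_0$ and in the primes. So the density of $I$ tends to one as $M\to\infty$.

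For $x\in I^3$ define $\Theta(x)\in\R^3/T\Z^3$ by applying $(T/2\pi)\arg\zeta$ to each coordinate. For a vector $\tau\in\R^3/T\Z^3$ put
\[
E=\{x\in I^3:\ \Theta(x)\in E_0+\tau\}.
\]
Averaged over $\tau$, the density of this periodic set is the product of the densities of $I^3$ and $E_0$. For large $M$ we can therefore choose $\tau$ so that $E$ has density at least $d(D)-\epsilon$.

Suppose that $x,x'\in E$ and $x'-x=y+v$, with $y\in Y$ and $v\in D+B(h)$. By Eq.~(\ref{shift}), $\Theta(x')-\Theta(x)$ lies within $2TM^{-1/4}$ of $v$ on the torus, and this is at most $h$ for large $M$. A point of $E_0-E_0$ would then lie within $2h$ of $D$, which is impossible. Thus $E$ is $(D+Y+B(h))$-free, and the lemma follows.

\section{}\label{app:C}

We prove Proposition~\ref{prop}.

\emph{Lower bound on the partition function.} Let $E\subset\Lambda$ be $D_m$-free. Then $W_1,\dots,W_m$ vanish between its points, and the remaining terms add up to at most $2^{-m}$. Restrict the particles to $E$. Jensen's inequality and the bound $\mu_E(N^2)\le CL^6$ give $\log Z_L\ge\Psi(E)-C2^{-m}L^6$. Optimize over $E$, apply Lemma~\ref{lem:cells}(iii), and let $m\to\infty$ at fixed $L$. This gives
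\begin{equation}\label{Zlow}
\log Z_L\ge p_\infty L^3-CL^2 .
\end{equation}

\emph{Definition of $E$.} Fix $n$ and take $L\ge2^{\max J_n}$. Let $\mathcal T$ be the event $U_W+\sum_\Delta N_\Delta^3\le CL^3$ from Eq.~(\ref{apriori}). Outside $\mathcal T$ we take $E$ to be empty.

Say that two pixels $\xi,\xi'$ \emph{conflict} if some difference of their points lies in $\Gamma_n$. Then $w_n=1$ on all differences of their points. Since $w_n(0)=0$, no pixel conflicts with itself.

For $j\in J_n$, partition space into dyadic cubes $Q$ of side $2^j$. At most $8L^3/8^j$ of them meet $\Lambda$. Let $N_{Q,\xi}$ count the particles in $Q\cap\xi$, and put
\[
X_j=8^{-j}\sum_Q\ \sum_{\{\xi,\xi'\}\ \rm conflicting}N_{Q,\xi}N_{Q,\xi'} .
\]
We have $\chi_j=1$ on differences within one cube, so $U_W\ge\sum_{j\in J_n}c_j8^jX_j$. On $\mathcal T$, Eq.~(\ref{scales}) therefore yields a $j$ with $X_j\le CL^3/(n\Pi_n)^2$. Take the smallest such $j$.

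In each $Q$, delete from every conflicting pair the pixel with the smaller count, breaking ties by a fixed rule. The union $E_Q$ of the remaining pixels is periodic and $\Gamma_n$-free. By the Cauchy--Schwarz inequality, the number of particles in deleted pixels is at most
\[
\sum_Q\sum_{\rm conflicting}\sqrt{N_{Q,\xi}N_{Q,\xi'}}\le\Big(\frac{8L^3\Pi_n^2}{8^j}\Big)^{1/2}(8^jX_j)^{1/2}\le\frac{CL^3}n .
\]
Let $Q^\circ$ consist of the points of $Q\cap\Lambda$ at distance greater than $R_{n-1}$ from $\partial Q$, and define
\[
E=\bigcup_Q\,(E_Q\cap Q^\circ).
\]
This set is $D_{n-1}$-free. By Eq.~(\ref{scales}), the removed boundary layers meet at most $CL^3/n^2$ unit cubes. On $\mathcal T$, H\"older's inequality shows that they hold at most $CL^3/n$ particles.

Thus $\omega=\omega_E\cup\omega'$, where $\omega_E$ is the part in $E$ and $\omega'$ has at most $\delta L^3$ particles, with $\delta=C/n$. The number of possible sets $E$ is at most $\sum_{j\in J_n}2^{8\Pi_nL^3/8^j}\le|J_n|e^{CL^3/n}$.

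\emph{Comparison with independent cells.} Let $N'_\Delta$ count the particles of $\omega'$ in $\Delta$, and let $\tilde N_\Delta$ count all particles in the unit cubes within distance $r_c$ of $\Delta$. Since $u$ is bounded below and $W\ge0$, on $\mathcal T$ we have
\[
U(\omega)+U_W(\omega)-U(\omega_E)\ge-C\sum_\Delta N'_\Delta\tilde N_\Delta
\ge-C\Big(\sum_\Delta N_\Delta'\Big)^{1/2}\Big(\sum_\Delta\tilde N_\Delta^3\Big)^{1/2}\ge-C\delta^{1/2}L^3 .
\]
For $\delta<1$, the total ideal-gas weight of the configurations $\omega'$ is at most
\[
\sum_{m\le\delta L^3}\frac{(zL^3)^m}{m!}\le\delta^{-\delta L^3}e^{z\delta L^3}.
\]
Now let an event $\mathcal B_E$ be given for each possible $E$. Sum over $E$ and use Eq.~(\ref{Zlow}). For large $L$ this gives
\begin{equation}\label{dom}
\mathbb P_L\big(\mathcal T,\ \omega_E\in\mathcal B_E\big)\le e^{\kappa_nL^3}\max_E\Big\{e^{\Psi(E)-p_\infty L^3}\mu_E(\mathcal B_E)\Big\},
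\qquad\kappa_n=Cn^{-1/2}+p(D_{n-1})-p_\infty .
\end{equation}
By Eq.~(\ref{pinf}), $\kappa_n\to0$. For large $L$, every $D_{n-1}$-free set $E'\subset\Lambda$ also satisfies
\begin{equation}\label{up}
\Psi(E')\le\Psi_L(D_{n-1})\le(p_\infty+\kappa_n)L^3 .
\end{equation}

\emph{Proof of (i).} In Eq.~(\ref{dom}), let $\mathcal B_E$ be the sure event if $\Psi(E)<(p_\infty-2\kappa_n)L^3$, and the empty event otherwise. It follows that, with probability tending to one,
\begin{equation}\label{low}
\Psi(E)\ge(p_\infty-2\kappa_n)L^3 .
\end{equation}
For large $n$, Lemma~\ref{lem:cells}(i) then gives $|E|\ge cL^3$.

Choose any $y_Q\in Y_n'$ for each cube. Since $E_Q-E_Q$ avoids $D_{n-1}+Y_n$, the set
\[
E'=\bigcup_Q\big(E_Q\cup(E_Q-y_Q)\big)\cap Q^\circ
\]
is still $D_{n-1}$-free, and it contains $E$. Equations~(\ref{up}) and (\ref{low}), with Lemma~\ref{lem:cells}(i), give
\[
|E'\setminus E|\le C\kappa_nL^3 .
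\]

Consider a cube $Q\subset\Lambda$. Outside a boundary layer of thickness $R_{n-1}+\ell_n$, the sets $E$ and $E-y_Q$ coincide in $Q$ with $E_Q$ and $E_Q-y_Q$. The volumes of the last two sets in $Q$ differ by at most $C\ell_n4^j$. By Eq.~(\ref{scales}),
\[
|(E\triangle(E-y_Q))\cap Q|\le2|(E'\setminus E)\cap Q|+C8^j/n^2 .
\]
Since $\bar A_E(x+y)=\bar A_{E-y}(x)$, Lemma~\ref{lem:cells}(ii) bounds the integral over $Q$ in Eq.~(\ref{period}) by $C_A$ times this volume, plus $C_A4^j$. The cubes near $\partial\Lambda$ contribute $o(L^3)$ in total, and those farther outside contribute nothing. The $y_Q$ were arbitrary, so summing over $Q$ proves Eq.~(\ref{period}).

\emph{Proof of (ii).} We may assume that $\Phi$ is real. Put $H(\omega)=\int_\Lambda\Phi_x(\omega)\,dx$. Removing the particles of $\omega'$ one at a time gives $|H(\omega)-H(\omega_E)|\le\gamma\delta L^3$.

Under $\mu_E$ there are at most $CL^3$ independent cells, and changing one of them changes $H$ by at most $\gamma$. For a function of $m$ independent variables with this property, McDiarmid's inequality~\cite{McD} bounds the probability of a deviation $t$ from the mean by $2e^{-2t^2/(m\gamma^2)}$. For a suitable $C$, the event
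\[
\mathcal B_E=\big\{|H-\mu_E(H)|>C\gamma\kappa_n^{1/2}L^3\big\}
\]
therefore has $\mu_E(\mathcal B_E)\le2e^{-3\kappa_nL^3}$. By Eqs.~(\ref{dom}) and (\ref{up}), its probability in the true ensemble tends to zero. Since $\Phi$ is bounded and $\mu_E(H)=\int_\Lambda\bar\Phi_E\,dx$, taking expectations proves (ii).

\begin{thebibliography}{99}
\bibitem{Gotze} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids} (Oxford University Press, 2009).
\bibitem{BB} L. Berthier and G. Biroli, Rev. Mod. Phys. \textbf{83}, 587 (2011).
\bibitem{Wan} L. Wan, \emph{Ergodicity in glass relaxation}, arXiv:2209.12442.
\bibitem{Ruelle82} D. Ruelle, \emph{Do turbulent crystals exist?}, Physica A \textbf{113}, 619 (1982).
\bibitem{EM} A. C. D. van Enter and J. Mi\c{e}kisz, Commun. Math. Phys. \textbf{134}, 647 (1990).
\bibitem{EMZ} A. C. D. van Enter, J. Mi\c{e}kisz and M. Zahradn\'ik, J. Stat. Phys. \textbf{90}, 1441 (1998).
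\bibitem{MT} J. Mi\c{e}kisz and S. Taati, arXiv:2512.24436.
\bibitem{Enter} A. C. D. van Enter, arXiv:1310.0267.
\bibitem{KL} J. Kurchan and D. Levine, J. Phys. A \textbf{44}, 035001 (2011).
\bibitem{ZST} G. Zhang, F. H. Stillinger and S. Torquato, Sci. Rep. \textbf{6}, 36963 (2016).
\bibitem{Kriz} I. K\v{r}\'i\v{z}, Graphs Combin. \textbf{3}, 145 (1987).
\bibitem{Ruzsa} I. Z. Ruzsa, Acta Arith. \textbf{60}, 191 (1991).
\bibitem{FK} B. Fayad and A. Kanigowski, arXiv:1406.7518.
\bibitem{Griesmer} J. T. Griesmer, \emph{Recurrence, rigidity, and popular differences}, arXiv:1509.03901.
\bibitem{LP} J. L. Lebowitz and O. Penrose, J. Math. Phys. \textbf{7}, 98 (1966).
\bibitem{HM} J.-P. Hansen and I. R. McDonald, \emph{Theory of Simple Liquids}, 4th ed. (Academic Press, 2013).
\bibitem{KA} W. Kob and H. C. Andersen, Phys. Rev. E \textbf{51}, 4626 (1995).
\bibitem{MPPP} C. Marchioro, A. Pellegrinotti, E. Presutti and M. Pulvirenti, J. Math. Phys. \textbf{17}, 647 (1976).
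\bibitem{RuelleBook} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, 1969), Chap.~4.
\bibitem{PU} S. Poghosyan and D. Ueltschi, J. Math. Phys. \textbf{50}, 053509 (2009).
\bibitem{Bourgain} J. Bourgain, Israel J. Math. \textbf{54}, 307 (1986).
\bibitem{GZ} H.-O. Georgii and H. Zessin, Probab. Theory Relat. Fields \textbf{96}, 177 (1993).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\end{thebibliography}

\end{document}
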